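# The Dirac cohomology of every irreducible module of a geometric graded Hecke algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbasch, Ciubotaru and Trapa proved that the Dirac cohomology of an irreducible module of a graded affine Hecke algebra, when nonzero, determines the central character. We compute this cohomology for every irreducible module, unitary or not, for equal parameters and for all of Lusztig's geometric parameters. Up to a sign twist, it is a direct sum of Dirac cohomologies of tempered modules. The multiplicities are absolute values of inverse Kazhdan–Lusztig coefficients. This gives a necessary and sufficient condition for nonvanishing.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected semisimple complex group. Fix an invariant form $\langle\,,\rangle$ on $\mathfrak g$ which is a positive multiple of the Killing form on each simple factor. Fix a Levi subgroup $M$ and a cuspidal local system on a nilpotent orbit of $\mathfrak m$, and let $h_0$ be a neutral element for that orbit. Put $\mathfrak a=\operatorname{Lie}Z(M)$ and $W=N_G(M)/M$.

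Let $\mathbb H=\mathbb C[W]\otimes\mathbb C[\mathfrak a]$ be Lusztig's graded Hecke algebra for these data [L1], specialized at $\mathbf r=\frac12$. When $M$ is a torus, this is the equal-parameter algebra in the main theorem of [BCT].

Let $S$ be a simple module for the Clifford algebra of $\mathfrak a^*$, and let $\widetilde W$ be the pin cover of $W$. For an $\mathbb H$-module $Y$, the Dirac operator $D$ of [BCT, Definition 3.1] acts on $Y\otimes S$, naturally in $Y$. The group $\widetilde W$ acts diagonally. By [BCT, Lemma 3.4, Theorem 3.5],

$$\tilde wD=\operatorname{sgn}(\tilde w)D\tilde w,\qquad D^2=-\Omega+\Omega_{\widetilde W}. \tag{1}$$

Here $\Omega\in\mathbb C[\mathfrak a]^W=Z(\mathbb H)$ is the quadratic form, and $\Omega_{\widetilde W}$ is a central element of $\mathbb C[\widetilde W]$ supported on $\ker(\operatorname{sgn})$. The Dirac cohomology is the $\widetilde W$-module
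$$H^D(Y)=\ker D/(\ker D\cap\operatorname{im}D).$$

Fix a central character $\nu\in\mathfrak a$, and put
$$\sigma=\nu+\tfrac12h_0,\qquad G_0=Z_G(\sigma),\qquad \mathfrak g_k=\{x:[\sigma,x]=kx\}.$$
The connected group $G_0$ has finitely many orbits on $\mathfrak g_1$. The irreducible modules $L_\mu$ and standard modules $X_\mu$ with central character $\nu$ are indexed by a set $\Lambda$ of pairs $\mu=(O_\mu,\mathcal E_\mu)$, each an orbit with an irreducible equivariant local system. Write $d_\mu=\dim O_\mu$, and let $IC_\mu$ be the corresponding simple perverse sheaf. Define integers $a_{\mu\lambda}$ by the character formula

$$[L_\mu]=\sum_{\lambda\in\Lambda}a_{\mu\lambda}[X_\lambda].$$

Let $j:U\hookrightarrow\mathfrak g_1$ be the open orbit, and put $\Lambda^\circ=\{\tau\in\Lambda:O_\tau=U\}$. For $\tau\in\Lambda^\circ$ we have $L_\tau=X_\tau$.

The geometric and Langlands normalizations of these modules differ by the Iwahori–Matsumoto involution. It replaces $D$ by $-D$ and twists $H^D$ by $\operatorname{sgn}$, so our theorem holds in both normalizations. We use the geometric one in the proof. In the Langlands normalization, if $2\sigma$ is the neutral element of an $\mathfrak{sl}_2$-triple, the $L_\tau$ with $\tau\in\Lambda^\circ$ are the irreducible tempered modules with central character $\nu$ [L3].

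### 1.2. Previously known results

Consider the condition

> $(*)$ $\sigma=h/2$ for an $\mathfrak{sl}_2$-triple $(e,h,f)$ such that the centralizer $\mathfrak z_{\mathfrak g}(e)$ is solvable.

- Barbasch, Ciubotaru and Trapa [BCT], using [C1], proved that $H^D(L_\mu)\ne0$ implies $(*)$, and that any constituent of $H^D(L_\mu)$ determines the orbit of $e$. These papers also compute $H^D(L_\tau)$ for $\tau\in\Lambda^\circ$ and show that it is nonzero under $(*)$.
- The Dirac index and its twisted version, which are Euler characteristics of $H^D$, were studied in [COT] and [CH].
- Barbasch and Ciubotaru [BC] computed $H^D$ for unitary modules in type $A$. Ciubotaru and Moy [CM] treated Hermitian modules with one $W$-type.
- Chan [Ch, Theorem 1.1] proved, for geometric parameters, that $H^D(X_\lambda)\ne0$ exactly when $(*)$ holds and $\lambda\in\Lambda^\circ$. Using BGG resolutions, he then computed $H^D$ for ladder modules in type $A$.

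Dirac cohomology does not factor through the Grothendieck group, so these results do not determine it for a general irreducible module. Chan [Ch, §1.2] suggested that this might be done if a suitable categorification of the character formula were established. I know of no later general formula or nonvanishing criterion, even in type $A$. For highest weight modules of Lie algebras, a formula in terms of Kazhdan–Lusztig polynomials is due to Huang and Xiao [HX].

### 1.3. New results

**Theorem A.** *Let $L_\mu$ be any irreducible $\mathbb H$-module.*

(a) *If $(*)$ fails, then $H^D(L_\mu)=0$.*

(b) *If $(*)$ holds, there is an isomorphism of $\widetilde W$-modules*
$$\boxed{\,H^D(L_\mu)\;\cong\;\operatorname{sgn}^{\operatorname{codim}O_\mu}\otimes\bigoplus_{\tau\in\Lambda^\circ}H^D(L_\tau)^{\oplus|a_{\mu\tau}|}.\,}$$
*Moreover, $|a_{\mu\tau}|=(-1)^{\operatorname{codim}O_\mu}a_{\mu\tau}$ is the multiplicity of $IC_\mu$ as a composition factor of the perverse sheaf $j_*\mathcal E_\tau[\dim\mathfrak g_1]$.*

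Part (a) is the necessary condition of [BCT], which our argument reproves. Part (b) and the following corollaries are new.

**Corollary B.** *The following are equivalent:*

1. $H^D(L_\mu)\neq0$;
2. *$(*)$ holds and $a_{\mu\tau}\ne0$ for some $\tau\in\Lambda^\circ$;*
3. *$(*)$ holds and $\operatorname{Ext}^\bullet_{\mathbb H}(L_\mu,L_\tau)\neq0$ for some $\tau\in\Lambda^\circ$.*

For equal parameters, let $\Psi$ be the map from genuine irreducible $\widetilde W$-modules to nilpotent orbits in [BCT, Theorem 4.1]. For a genuine $\widetilde W$-module $Y$, let $[Y]_e$ be the sum of its isotypic components with types in $\Psi^{-1}(G\cdot e)$. Under $(*)$, the set $\Lambda^\circ$ is the set of Springer-type representations $\phi$ of the component group of $Z_G(e)$. The tempered module $L_\phi$ restricts to $W$ as the Springer representation $H^\bullet(\mathcal B_e)^\phi$, normalized as in [BCT, Remark 4.3].

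**Corollary C.** *For equal parameters and in the Langlands normalization, under $(*)$,*
$$H^D(L_\mu)\cong\operatorname{sgn}^{\operatorname{codim}O_\mu}\otimes\bigoplus_\phi\big[H^\bullet(\mathcal B_e)^\phi\otimes S\big]_e^{\oplus|a_{\mu\phi}|}.$$

In type $A_{n-1}$, let $p_1>\dots>p_k$ be a partition of $n$ whose parts have the same parity, and put $b_i=(p_i-1)/2$. For $w\in S_k$, let $L_w$ be the Langlands quotient attached to the multisegment $\sum_i[-b_i,b_{w(i)}]$. The module $L_1$ is tempered.

**Corollary D.** *With $P_{y,w}$ the Kazhdan–Lusztig polynomials of $S_k$,*
$$H^D(L_w)\cong\operatorname{sgn}^{\ell(w)}\otimes H^D(L_1)^{\oplus P_{1,w}(1)}\neq0\qquad\text{for every }w\in S_k.$$

Only one of these $k!$ modules is a ladder module, and $L_w$ is not Hermitian unless $w^2=1$. For $k\ge2$ their untwisted Dirac indices all vanish, since their characters are combinations of properly induced characters. The multiplicities $P_{1,w}(1)$ are unbounded as $k$ grows.

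**Method.** We replace $L_\mu$ by a projective resolution equipped with homotopies for $\Omega-\langle\nu,\nu\rangle$, and filter it by orbits. The non-open orbits contribute nothing, because the Casimir element has a nonzero derivative there. The open orbit is affine, and purity then forces all remaining differentials between tempered modules to vanish. The proof uses the geometric realization, and we make no claim for other parameters.

## 2. Geometric input

Sheaves are $G_0$-equivariant unless indicated otherwise, and all sheaf functors are derived. We write $\operatorname{Hom}^\bullet(\mathcal F,\mathcal G)=\bigoplus_k\operatorname{Hom}(\mathcal F,\mathcal G[k])$, and $j_O$ for the inclusion of an orbit $O$.

Let $C=G_0\times\mathbb C^\times$ act on $\mathfrak g_1$ by $(g,t)x=t^{-2}\operatorname{Ad}(g)x$. Lusztig constructs a $C$-equivariant semisimple complex $K$ on $\mathfrak g_1$. Its simple summands, up to shift, are the $IC_\mu$ with $\mu\in\Lambda$, and $L_\mu$ is the multiplicity space of $IC_\mu$. We use three published facts.

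**(G1) Completion** ([L2]; [So, Theorem A, Lemma 2.2, Propositions 2.3 and 2.4]). The completion of the unspecialized Hecke algebra at the central character $(\nu,\frac12)$ is isomorphic to the completion of $\operatorname{End}^\bullet_C(K)$ at $(\sigma,\frac12)\in\operatorname{Spec}H^\bullet_C(\mathrm{pt})$. An invariant polynomial $p$ on $\mathfrak g\oplus\mathbb C$ corresponds to the central element $(\nu',r)\mapsto p(\nu'+rh_0,r)$.

**(G2) Multiplicities** ([L2, §§8, 10]; [So, Theorems C and D, §4]). If an irreducible local system $\mathcal E$ occurs in a cohomology sheaf of $j_O^!K$, then $(O,\mathcal E)\in\Lambda$. The standard modules are the corresponding multiplicity spaces, so
$$m_{\lambda\mu}:=[X_\lambda:L_\mu]=\sum_k[\mathcal H^kj_{O_\lambda}^!IC_\mu:\mathcal E_\lambda].$$
The matrix $(m_{\lambda\mu})$ is unitriangular, with inverse $(a_{\mu\lambda})$.

**(G3) Parity** ([L4]; see also [LY, §14]). The sheaf $\mathcal H^kj_O^*IC_\mu$ vanishes unless $k\equiv d_\mu\pmod 2$. By duality the same holds for $\mathcal H^kj_O^!IC_\mu$.

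### A graded model

Let $R=H^\bullet_{G_0}(\mathrm{pt})=\mathbb C[\mathfrak g_0]^{G_0}$, with linear functions in degree $2$. Let $\widehat R$ be its completion at $0$, and let $\widehat{\mathbb H}$ be the completion of $\mathbb H$ at $\nu$. Put $c=\langle\nu,\nu\rangle$.

**Lemma 1.** *There is an isomorphism $\widehat{\mathbb H}\cong\widehat R\otimes_R\operatorname{End}^\bullet_{G_0}(K)$ taking $\Omega-c$ to the element $z\in R$ given by*
$$z(y)=2\langle\sigma,y\rangle+\langle y,y\rangle. \tag{2}$$

*Proof.* We split off a torus that acts trivially, as is also done in [C2]. Let $Z\subset C$ be the smallest torus whose Lie algebra $\mathfrak z$ contains $(\sigma,\frac12)$. It is central, acts trivially on $\mathfrak g_1$, and surjects onto $\mathbb C^\times$.

Choose a connected subgroup $G'\subset G_0$ such that $G'\times Z\to C$ is an isogeny. With $Z_0=(Z\cap G_0)^\circ$, the map $G'\times Z_0\to G_0$ is also an isogeny. Isogenies do not change equivariant Ext groups with complex coefficients. As $K$ is semisimple, we get
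$$\operatorname{End}^\bullet_C(K)=\operatorname{End}^\bullet_{G'}(K)\otimes\mathbb C[\mathfrak z],\qquad \operatorname{End}^\bullet_{G_0}(K)=\operatorname{End}^\bullet_{G'}(K)\otimes\mathbb C[\mathfrak z_0].$$

The locus $\mathbf r=\frac12$ in $\mathfrak z$ is $(\sigma,\frac12)+\mathfrak z_0$. Translation therefore identifies $\operatorname{End}^\bullet_C(K)/(\mathbf r-\frac12)$ with $\operatorname{End}^\bullet_{G_0}(K)$. It takes an invariant polynomial $p$ to $y\mapsto p(\sigma+y,\frac12)$.

Now apply (G1). Since $h_0\perp\mathfrak a$, the polynomial $p(x,r)=\langle x,x\rangle-\langle\sigma,\sigma\rangle$ gives the central element $\Omega-c$ at $r=\frac12$. This proves (2). ∎

Put
$$\mathcal L=\bigoplus_{\mu\in\Lambda}IC_\mu,\qquad A=\operatorname{End}^\bullet_{G_0}(\mathcal L).$$
The algebra $A$ is finite over $R$, which acts centrally. It is nonnegatively graded, with $A^0=\bigoplus_\mu\mathbb C1_\mu$, where $1_\mu$ is the projection onto $IC_\mu$. We call this grading the *internal* grading. Let $\mathbb C_\mu$ be the simple $A$-module attached to $1_\mu$, placed in degree $0$.

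For a finitely generated left $A$-module $N$, Lemma 1 makes
$$\Phi(N)=\widehat R\otimes_R\operatorname{Hom}^\bullet(\mathcal L,K)\otimes_AN$$
an $\mathbb H$-module. The functor $\Phi$ is a Morita equivalence followed by completion, so it is exact. We have $\Phi(\mathbb C_\mu)=L_\mu$, and $\Omega-c$ acts on $\Phi(N)$ as $z$. By flatness of completion,
$$\operatorname{Ext}^i_A(\mathbb C_\mu,\mathbb C_\lambda)\cong\operatorname{Ext}^i_{\mathbb H}(L_\mu,L_\lambda). \tag{3}$$

These groups vanish for $i>\dim\mathfrak a$, because $\mathbb H$ has a filtration with associated graded algebra $\mathbb C[\mathfrak a]\rtimes W$. Hence the minimal graded projective resolution of $\mathbb C_\mu$ has finite length.

## 3. Dirac cohomology of curved complexes

A *curved complex* is a finite direct sum $N=\bigoplus_iN_i$ of finitely generated $A$-modules, with an $A$-linear map
$$\delta=\delta_0+\delta_1+\cdots,\qquad\delta_p(N_i)\subset N_{i+2p-1},\qquad\delta^2=z.$$
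We call $i$ the homological degree. The map $d=\delta_0$ satisfies $d^2=0$. Morphisms are $A$-linear maps that preserve $i$ and commute with $\delta$.

For a finitely generated $A$-module $Y$, let $F(Y)$ be the $c$-eigenspace of $\Omega_{\widetilde W}$ on $\Phi(Y)\otimes S$. The functor $F$ is exact, since $\Omega_{\widetilde W}$ acts semisimply. By (1), $D$ preserves $F(Y)$ and satisfies $D^2=-z$ there.

For a curved complex $N$, put
$$F(N)=\bigoplus_iF(N_i)\otimes\operatorname{sgn}^i,\qquad \partial=F(\delta)+(-1)^iD\ \text{ on the $i$-th summand}.$$
The two terms of $\partial$ anticommute, so $\partial^2=z-z=0$. Also $\tilde w\partial=\operatorname{sgn}(\tilde w)\partial\tilde w$. Thus
$$\mathsf H(N)=\ker\partial/\operatorname{im}\partial$$
is a $\widetilde W$-module.

A short exact sequence of curved complexes gives a long exact sequence for $\mathsf H$. In particular, a surjection whose kernel has $\mathsf H=0$ induces an isomorphism of $\widetilde W$-modules.

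If $zY=0$, let $Y[i]$ denote $Y$ placed in homological degree $i$, with $\delta=0$. By (1), $D$ is invertible on the other eigenspaces of $\Omega_{\widetilde W}$ in $\Phi(Y)\otimes S$. Therefore
$$\mathsf H(Y[i])=H^D(\Phi(Y))\otimes\operatorname{sgn}^i. \tag{4}$$

**Lemma 2.** *If $(N,d)$ is exact, then $\mathsf H(N)=0$. Consequently, a surjection of curved complexes which is a quasi-isomorphism for $d$ induces an isomorphism on $\mathsf H$.*

*Proof.* The complex of vector spaces $(F(N),F(d))$ is exact. Choose a contraction $s$ of degree $+1$. Then $\partial s+s\partial=1+\eta$, where $\eta$ strictly raises the homological degree and so is nilpotent. The invertible chain map $1+\eta$ is null-homotopic, which gives $\mathsf H(N)=0$. For the second assertion, apply the first to the kernel. ∎

From now on, fix $\mu\in\Lambda$ and a minimal graded projective resolution $(P,d)$ of $\mathbb C_\mu$. By minimality, $P_i$ lives in internal degrees $\ge i$. The next lemma is the construction of higher homotopies of Shamash and Eisenbud [E, §7], with an estimate on degrees.

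**Lemma 3.** *The differential $d$ extends to a curved complex structure on $P$ in which $\delta_p$ raises the internal degree by at least $2p$.*

*Proof.* The complex $\operatorname{End}_A(P)$ is the direct sum of its internal-degree components. Its homology is zero in positive homological degrees, and is $\operatorname{End}_A(\mathbb C_\mu)$ in degree $0$.

The components of $z$ have internal degrees $2$ and $4$, and they kill $\mathbb C_\mu$. Hence $z=d\delta_1+\delta_1d$ for some $\delta_1$ whose components have internal degree $\ge2$.

Let $p\ge2$. Suppose that $\epsilon=\delta_0+\dots+\delta_{p-1}$ has been constructed, and that $\epsilon^2-z$ has no terms of homological degree below $2p-2$. Its term of degree $2p-2$ is
$$u=\sum_{0<q<p}\delta_q\delta_{p-q},$$
whose components have internal degree $\ge2p$. Since $\epsilon$ commutes with $\epsilon^2-z$, we have $du=ud$. As $2p-2>0$, we can solve $d\delta_p+\delta_pd=-u$ one internal degree at a time. The process ends because $P$ is bounded. ∎

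Fix such a structure. The augmentation $P\to\mathbb C_\mu[0]$ is a morphism of curved complexes, because $d$ is the only component of $\delta$ that maps into $P_0$. Lemma 2 and (4) give
$$H^D(L_\mu)\cong\mathsf H(P). \tag{5}$$

## 4. The non-open orbits contribute nothing

For each orbit $O$, consider the $A$-bimodule
$$A_O=\operatorname{Hom}^\bullet(j_O^*\mathcal L,j_O^!\mathcal L).$$
The left and right actions of $R$ agree, so $(A_O\otimes_AP,1\otimes\delta)$ is a curved complex.

Fix $x\in O$, and let $G_x$ be its stabilizer in $G_0$. The ring $R_x=H^\bullet_{G_x^\circ}(\mathrm{pt})$ is a polynomial ring on generators of positive even degree, and it is finite over $R$.

Restrict $j_O^*IC_\lambda$ and $j_O^!IC_\lambda$ to $x$, as $G_x^\circ$-equivariant complexes. By (G3), each has cohomology in a single parity. Since $R_x$ is even, each is a direct sum of shifts of the constant sheaf.

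Let $N^*$ and $N^!$ be the $G_x^\circ$-equivariant cohomologies of the restrictions of $j_O^*\mathcal L$ and $j_O^!\mathcal L$ to $x$. They are finite free graded $R_x$-modules, with commuting left $A$-actions. The equivalence $D^b_{G_0}(O)\simeq D^b_{G_x}(\mathrm{pt})$ gives a bimodule isomorphism
$$A_O\cong\operatorname{Hom}_{R_x}(N^*,N^!)^{\pi_0(G_x)}. \tag{6}$$

For the open orbit, $B:=A_U=\operatorname{End}^\bullet(j^*\mathcal L)$ is an algebra.

**Lemma 4.** *The restriction map $A\to B$ is surjective. Its kernel $J$ has a finite bimodule filtration with subquotients $A_O$ for $O\neq U$. Moreover, $1_\lambda A1_{\lambda'}$ lives in degrees congruent to $d_\lambda-d_{\lambda'}$ modulo $2$.*

*Proof.* This is the usual parity argument. Number the orbits so that each $Y_k=O_1\cup\dots\cup O_k$ is closed, and let $i_k$ be its inclusion. The last orbit is $U$. The bimodules $J_k=\operatorname{Hom}^\bullet(\mathcal L,i_{k*}i_k^!\mathcal L)$ fit into long exact sequences
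$$\cdots\to J_{k-1}\to J_k\to A_{O_k}\xrightarrow{+1}\cdots.$$
By (6) and (G3), $1_\lambda A_O1_{\lambda'}$ lives in degrees congruent to $d_\lambda-d_{\lambda'}$. By induction the same holds for each $J_k$, and all connecting maps vanish. ∎

**Proposition 5.** *We have $\mathsf H(A_O\otimes_AP)=0$ unless $O=U$ and $(*)$ holds.*

*Proof.* Assume that $O\neq U$ or that $(*)$ fails. Let $R_x^+$ be the ideal of $R_x$ generated by elements of positive degree.

*Step 1: the image of $z$ in $R_x$ does not lie in $(R_x^+)^2$.*

By the graded Jacobson–Morozov theorem, choose a triple $(x,h,f)$ with $h\in\mathfrak g_0$ and $f\in\mathfrak g_{-1}$. Put $t=\sigma-h/2$. This is a semisimple element commuting with the triple.

Let $\mathfrak l$ be the centralizer of $x,h,f,t$ in $\mathfrak g$. These elements span a subalgebra that acts semisimply on $\mathfrak g$. So $\mathfrak l$ is reductive and the form is nondegenerate on it. Also $t\in\mathfrak l\subset\operatorname{Lie}G_x$.

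There is a graded restriction homomorphism $R_x\to\mathbb C[\mathfrak l]^{\mathfrak l}$, and it suffices to prove the claim after restriction. For $y\in\mathfrak l$ we have $\langle h,y\rangle=\langle x,[f,y]\rangle=0$. So by (2),
$$z(y)=2\langle t,y\rangle+\langle y,y\rangle\qquad(y\in\mathfrak l).$$
If $t\ne0$, the linear term is nonzero, and the claim follows.

If $t=0$, then $[\mathfrak g_0,x]=\mathfrak g_1$ by $\mathfrak{sl}_2$-theory, so $O=U$. Hence $(*)$ fails, and the reductive part $\mathfrak l$ of $\mathfrak z_{\mathfrak g}(x)$ is not abelian. The form $\langle y,y\rangle$ is nonzero on $[\mathfrak l,\mathfrak l]$, where every invariant linear form vanishes. It is therefore not a sum of products of invariant linear forms. This completes Step 1.

It follows that the partial derivative $\theta$ with respect to some polynomial generator of $R_x$ has the property that $\theta(z)$ has nonzero constant term.

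*Step 2: a null-homotopy.*

We use the standard fact that derivatives of the potential act null-homotopically on a matrix factorization. Put
$$E=\operatorname{Hom}_{R_x}(N^*,R_x)\otimes_AP.$$
By (6), $A_O\otimes_AP$ is a direct summand of the curved complex $N=N^!\otimes_{R_x}E$. It suffices to show that $\mathsf H(N)=0$.

Each $E_i$ is a finitely generated graded projective $R_x$-module, hence free. After choosing bases, $\delta$ acts on $E$ by a matrix over $R_x$ whose square is $z$. Apply $\theta$ to its entries to get an $R_x$-linear map $\delta'$. This map reverses the parity of the homological degree, and the Leibniz rule gives
$$\delta\delta'+\delta'\delta=\theta(z).$$

The map $1\otimes\delta'$ on $N$ is $A$-linear, so it induces a map $s$ on $F(N)$. Because $s$ reverses parity and commutes with $D$, we get
$$\partial s+s\partial=F(\theta(z)).$$
The ring $\widehat R\otimes_RR_x$ is the completion of $R_x$ at $R_x^+$, so $\theta(z)$ is a unit in it. Thus the null-homotopic chain map $F(\theta(z))$ is invertible, and $\mathsf H(N)=0$. ∎

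Since $P$ is projective, Lemma 4 gives a filtration of $P=A\otimes_AP$ by curved subcomplexes with subquotients $A_O\otimes_AP$. If $(*)$ fails, Proposition 5 and (5) give $H^D(L_\mu)=0$. This proves Theorem A(a).

In every case $\mathsf H(J\otimes_AP)=0$, and so
$$H^D(L_\mu)\cong\mathsf H(B\otimes_AP). \tag{7}$$

## 5. The open orbit

Assume $(*)$ from now on. For $\lambda\in\Lambda$, put $\mathcal J_\lambda=j_{O_\lambda*}\mathcal E_\lambda[d_\lambda]$.

**Lemma 6.** *For $\tau\in\Lambda^\circ$, the complex $\mathcal J_\tau$ is perverse. All its composition factors are of the form $IC_\lambda$ with $\lambda\in\Lambda$, and*
$$[\mathcal J_\tau:IC_\lambda]=(-1)^{\operatorname{codim}O_\lambda}a_{\lambda\tau}=|a_{\lambda\tau}|.$$

*Proof.* The open orbit is $U=G_0\cdot e$. The stabilizer of $e$ is $Z_G(e,h)=Z_G(e,h,f)$, which is reductive. Hence $U$ is affine, and $j_*$ preserves perversity [BBD, 4.1.3].

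In the Grothendieck group of constructible complexes, (G2) and (G3) give
$$[IC_\lambda]=\sum_O[j_{O*}j_O^!IC_\lambda]=\sum_{\kappa\in\Lambda}(-1)^{d_\lambda-d_\kappa}m_{\kappa\lambda}[\mathcal J_\kappa].$$
Inverting,
$$[\mathcal J_\tau]=\sum_{\lambda\in\Lambda}(-1)^{d_\tau-d_\lambda}a_{\lambda\tau}[IC_\lambda].$$
Since $\mathcal J_\tau$ is perverse, these coefficients are its composition multiplicities. ∎

### Weights

We use Saito's mixed Hodge modules [Sa], computing equivariant Ext groups on algebraic approximations of the Borel construction. Our local systems have finite monodromy, so they are all defined over one number field. We use Hodge modules with an action of that field and extend scalars to $\mathbb C$. After formally adjoining a square root of the Tate twist, we give each $IC_\lambda$ weight $0$.

The $IC_\lambda$ are pointwise pure (compare [LY, §12]). We recall the standard argument. Take a triple $(x,h,f)$ as in Proposition 5, and put $\Sigma=x+\{y\in\mathfrak g_1:[f,y]=0\}$. The map $G_0\times\Sigma\to\mathfrak g_1$ is smooth, so $IC_\lambda|_\Sigma$ is pure of weight $0$.

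The $\mathbb C^\times$-action $u\mapsto u^2\operatorname{Ad}(u^{-h})$ preserves every orbit and contracts $\Sigma$ to $x$. So the stalk at $x$, which has weights $\le0$, equals $R\Gamma(\Sigma,IC_\lambda)$, which has weights $\geq0$. Thus stalks are pure, and by duality so are costalks.

The group $H^k_{G_x^\circ}(\mathrm{pt})$ is pure of weight $k$. By (6), the degree $k$ part of each $A_O$ is therefore pure of weight $k$. The exact sequences in Lemma 4 then show that
$$A^k\text{ and }B^k\text{ are pure of weight }k. \tag{8}$$

The use of weights to construct projective resolutions over extension algebras goes back to [BGS] and [Ka]. Here the perversity of $\mathcal J_\tau$ makes the resolution linear.

**Proposition 7.** *The graded left $A$-module $T_i=\operatorname{Tor}^A_i(B,\mathbb C_\mu)$ is concentrated in internal degree $i$. It vanishes unless $i\equiv\operatorname{codim}O_\mu\pmod2$. Forgetting the gradings,*
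$$\bigoplus_iT_i\cong\bigoplus_{\tau\in\Lambda^\circ}\mathbb C_\tau^{\oplus|a_{\mu\tau}|}.$$

*Proof.* As right $A$-modules,
$$B=\bigoplus_{\tau\in\Lambda^\circ}1_\tau B,\qquad 1_\tau B=\operatorname{Hom}^\bullet(\mathcal L,\mathcal J_\tau),\qquad 1_\lambda A=\operatorname{Hom}^\bullet(\mathcal L,IC_\lambda).$$

Fix $\tau\in\Lambda^\circ$. By Lemma 6, $\mathcal J_\tau$ is a mixed Hodge module. It has weights $\geq0$, because $j_*$ does not lower weights. The graded pieces of its weight filtration are semisimple, so
$$\operatorname{gr}_i\mathcal J_\tau=\bigoplus_{\lambda\in\Lambda}V^i_{\tau\lambda}\otimes IC_\lambda\qquad(i\ge0).$$
Here $V^i_{\tau\lambda}$ is pure of weight $i$, and $\sum_i\dim V^i_{\tau\lambda}=|a_{\lambda\tau}|$.

The weight filtration gives a spectral sequence converging to $1_\tau B$. Its first page consists of the groups
$$E(i,k)=\operatorname{Hom}^k(\mathcal L,\operatorname{gr}_i\mathcal J_\tau),$$
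and its $r$-th differential goes from position $(i,k)$ to position $(i-r,k+1)$.

By (8), $E(i,k)$ is pure of weight $i+k$. The differentials preserve weights, so they vanish for $r\ge2$. The abutment in degree $k$ is pure of weight $k$, again by (8). Hence the second page vanishes for $i>0$.

The first page is therefore an exact sequence of graded right $A$-modules
$$\cdots\to Q_2\to Q_1\to Q_0\to1_\tau B\to0,\qquad Q_i=\bigoplus_\lambda V^i_{\tau\lambda}\otimes1_\lambda A,$$
with the generators of $Q_i$ placed in internal degree $i$.

Tensor this projective resolution with $\mathbb C_\mu$. The $i$-th term becomes $V^i_{\tau\mu}$, in internal degree $i$, so all differentials become zero. Thus $1_\tau T_i\cong V^i_{\tau\mu}$. Since $T_i$ lives in a single degree, $A^{>0}$ kills it. This proves the first and last assertions.

For the parity, Lemma 4 shows that every graded $A$-module $Y$ splits functorially into two submodules. They are distinguished by the parity of $k-d_\lambda$ on $1_\lambda Y^k$. The minimal resolution $P$ has the same parity as $\mathbb C_\mu$, and so does its quotient $B\otimes_AP$. Hence $1_\tau T_i$ lives in internal degrees congruent to $d_\tau-d_\mu=\operatorname{codim}O_\mu$. Its internal degree is $i$, which gives the second assertion. ∎

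## 6. Proofs of the main results

**Proof of Theorem A(b).** Put $N=B\otimes_AP$, so that $H_i(N,d)=T_i$. The module $N_i$ lives in internal degrees $\ge i$. Let $N_i^+$ be its submodule in internal degrees $>i$.

By Lemma 3, $\delta_p$ maps $N_i$ into the part of $N_{i+2p-1}$ of internal degree at least $i+2p$. This holds for all $p\geq 0$, so
$$\delta(N)\subset\bigoplus_iN_i^+. \tag{9}$$

In particular, $N_i$ has no $d$-boundaries in internal degree $i$. By Proposition 7, $T_i$ is therefore the space of $d$-cycles of internal degree $i$ in $N_i$, and it embeds in $N_i/N_i^+$.

Since $A^0$ is semisimple, there is an $A^0$-linear retraction $N_i/N_i^+\to T_i$. It is $A$-linear, because $A^{>0}$ kills both modules. Together these retractions give a surjection
$$\pi:N\longrightarrow\bigoplus_iT_i[i].$$
By (9), $\pi\delta=0$, so $\pi$ is a morphism of curved complexes. By construction it is a quasi-isomorphism for $d$.

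Now (7), Lemma 2 and (4) give
$$H^D(L_\mu)\cong\mathsf H(N)\cong\bigoplus_iH^D(\Phi(T_i))\otimes\operatorname{sgn}^i.$$
Proposition 7 and the equality $\Phi(\mathbb C_\tau)=L_\tau$ turn this into the stated formula. The description of $|a_{\mu\tau}|$ is Lemma 6. ∎

**Proof of Corollary B.** Under $(*)$, we have $H^D(L_\tau)\ne0$ for every $\tau\in\Lambda^\circ$ ([BCT], [C1]; see [Ch, Theorem 1.1]). So Theorem A gives the equivalence of conditions 1 and 2.

Assume $(*)$. We have $B\otimes_AA1_\lambda=B1_\lambda$, which is nonzero exactly when $\lambda\in\Lambda^\circ$. By equation (3) and the minimality of $P$, condition 3 therefore says that $B\otimes_AP\neq0$.

This complex is bounded, and its differential has image in $B^{>0}\cdot(B\otimes_AP)$. If the complex is nonzero, its lowest nonzero term has nonzero homology, by the graded Nakayama lemma. So condition 3 holds exactly when some $T_i\ne0$. By Proposition 7, this is condition 2. ∎

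**Proof of Corollary C.** The tempered module $L_\phi$ is unitary, so $H^D(L_\phi)=\ker D=\ker D^2$. By (1) and [BCT, Theorem 4.1], this space contains $[L_\phi\otimes S]_e$. By [BCT, Theorem 4.8], it contains no other $\widetilde W$-types. Substitute this into Theorem A(b). ∎

**Proof of Corollary D.** All the $L_w$ have central character $h/2$, where $e$ has Jordan type $(p_1,\dots,p_k)$. The parts are distinct, so $(*)$ holds. The only tempered irreducible module with this central character is $L_1$.

Let $X_y$ be the standard module with Langlands quotient $L_y$. The $k!$ multisegments are distinct, and the Arakawa–Suzuki character formula (see [LM, §10]) reads
$$[L_w]=\sum_{y\le w}(-1)^{\ell(w)-\ell(y)}P_{y,w}(1)[X_y].$$
Thus $a_{w1}=(-1)^{\ell(w)}P_{1,w}(1)$, and $P_{1,w}(1)\geq1$. By Theorem A(b), the sign of $a_{w1}$ gives the parity of the codimension, and the formula follows. Finally, $H^D(L_1)\neq0$, as recalled in the proof of Corollary B. ∎
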